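\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\n}{\mathbf{n}}

\begin{document}

\title{On the construction of generalized Holtsmark fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We give a short proof of the theorem of Nota, Simonella and Vel\'azquez on the infinite volume limit of the force exerted by Poisson distributed charges in $\R^3$, for radial potentials decaying like $|x|^{-s}$, $s>1/2$. One variance identity shows that the force of a large cloud is, up to a vanishing error, a fixed translation invariant field plus a deterministic integral over the boundary of the cloud. The cases of the theorem are then read off from one Taylor expansion, and the convergence holds in probability. We also give a short proof of the estimate of the Landau time scale due to the same authors. A sign and a numerical constant in the original statements are corrected, and a tacit hypothesis is made explicit.

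\medskip\noindent
{\bf Keywords.} Holtsmark field, Poisson process, long range forces, Lorentz gas.

\tableofcontents

\section{Introduction.}

In this paper we consider the force produced at a point $x\in\R^3$ by scatterers with Poisson distributed positions $x_n$ and independent charges $q_n$. Each scatterer contributes $-q_n\nabla\Phi(x-x_n)$, where $\Phi$ is radial and $\Phi(x)\sim A|x|^{-s}$ at infinity. For $s\le2$ these contributions are not absolutely summable. One therefore sums over a dilated domain $RU$ and asks whether there is a limit as $R\to\infty$, whether it depends on $U$, and whether it is translation invariant.

For the Coulomb potential the law of the force at one point goes back to Holtsmark \cite{H} and Chandrasekhar \cite{Ch43}, and the problem of stationarity was raised by Daley \cite{Da}. The thresholds in $s$ for power law forces are discussed in \cite{GJMS}. The general result is Theorem 2.6 of Nota, Simonella and Vel\'azquez \cite{NSV}, on which their theory of long range Lorentz gases is built. A variant for moving scatterers in spherical clouds is \cite[Proposition 2.3]{NVW}.

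The proof in \cite{NSV} takes the limit of characteristic functions and treats the mean force by four different arguments. It uses dominated convergence for integrable tails, a volume estimate on shifted domains for $1<s\le2$, the divergence theorem for $s=1$, and a parametrization of a boundary layer for displaced clouds. Its outcome is the law of the limit field.

We replace these arguments by a single formula. If $F^D$ is the force of the scatterers in a large domain $D$ and $\bar Q$ is the mean charge, then
\begin{equation}\label{eq:idea}
F^D(x)=F_0(x)+\bar Q\int_{\partial D}\Phi(x-y)\,\n(y)\,dS(y)+o(1)
\end{equation}
in probability, where $F_0$ is translation invariant and does not depend on $D$. The reason is that the scatterers outside a large ball centred at $x$ exert a force with small variance. The mean of this force is a flux of $\Phi$, and the sphere contributes nothing to the flux because $\Phi$ is radial. After rescaling, the integral in \eqref{eq:idea} reduces to one smooth function attached to $U$, whose first order expansion decides all cases.

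The proof needs neither L\'evy's continuity theorem nor an extension theorem, and it yields the field as a function of the scatterer configuration. It also covers points that \cite{NSV} leaves to the reader: displaced clouds for $s=2$, the nonvanishing of the limiting drifts, and the actual dependence on $U$ for $s=1$.

The ingredients have precedents. Summation by increasing distance from $x$ is used for the Newtonian force by Chatterjee, Peled, Peres and Romik \cite{CPPR}, who trace it to Chandrasekhar. Their Proposition 5 is an almost sure form of \eqref{eq:idea} for that force and for balls; see \cite[Section 3.3]{SWY} for a planar analogue. Variance bounds on spherical shells also appear in \cite[Theorem 2.12]{NSV} and in \cite{NVW}. The passage to a surface integral is the device of \cite{NSV} for the case $s=1$. The simplification comes from applying it to $\Phi$ itself, inside the variance identity, before any cases are distinguished. None of these results is used in our proofs.

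Section \ref{sec:field} contains the construction theorem and its proof. Section \ref{sec:time}, which can be read independently, treats the kinetic time scales of \cite[Theorem 4.1]{NSV}. Section \ref{sec:end} comments on sharpness. The corrections to the printed statements are explained in Remarks \ref{rem:corr} and \ref{rem:12}. Statement numbers in \cite{NSV} refer to the arXiv version.

\section{Generalized Holtsmark fields.}\label{sec:field}

\subsection{Definitions.}

Let $\{x_n\}$ be a Poisson process of intensity one in $\R^3$. Its points carry independent charges $q_n$ with common law $\mu$ on a finite set $\{Q_1,\dots,Q_L\}\subset\R$. We put
\[
\bar Q=\sum_j\mu(Q_j)Q_j,\qquad \overline{Q^2}=\sum_j\mu(Q_j)Q_j^2 .
\]
Let $D$ be a bounded Borel set, $f$ a real Borel function and $S=\sum_{x_n\in D}q_nf(x_n)$. We shall use Campbell's formulas \cite[Section 3.2]{Ki}:
\begin{gather}
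\E\,e^{iS}=\exp\Big(\sum_j\mu(Q_j)\int_D\big(e^{iQ_jf}-1\big)\,dy\Big),\label{eq:C1}\\
\E\,S=\bar Q\int_Df\,dy,\qquad \operatorname{Var}S=\overline{Q^2}\int_Df^2\,dy\qquad\text{if $f$ is bounded on $D$.}\label{eq:C2}
\end{gather}
They follow by conditioning on the number of points in $D$.

\begin{definition}
A \emph{random force field} is a family $\{F(x):x\in\R^3\}$ of measurable, almost surely finite, $\R^3$-valued functions of the configuration $\{(x_n,q_n)\}$. It is \emph{translation invariant} if the joint law of $F(y_1+a),F(y_2+a),\dots$ does not depend on $a\in\R^3$, for every finite (equivalently, countable) family of points $y_k$.
\end{definition}

\begin{definition}
For $s>1/2$, the class $\mathcal C_s$ consists of the radial functions $\Phi\in C^2(\R^3\setminus\{0\};\R)$ such that, for some $A\ne0$, $r>\max(s,2)$ and $C>0$,
\begin{equation}\label{eq:class}
\big|\Phi(x)-A|x|^{-s}\big|+|x|\,\big|\nabla\big(\Phi(x)-A|x|^{-s}\big)\big|\le C|x|^{-r}\qquad(|x|\ge1).
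\end{equation}
\end{definition}

In particular $|\nabla\Phi(x)|\le C|x|^{-s-1}$ for $|x|\ge1$; constants $C$ may change from line to line. By $\nabla\Phi(x-y)$ we always mean the gradient of $\Phi$ evaluated at $x-y$.

A \emph{cloud} is a bounded open set $D$ with $C^1$ boundary. We denote its outer normal by $\n$, and its force by
\[
F^D(x)=-\sum_{x_n\in D}q_n\nabla\Phi(x-x_n).
\]
We write $B_\rho(x)$ for the open ball with centre $x$ and radius $\rho$.

A \emph{cutoff} is a bounded radial Borel function $\xi$, equal to $1$ outside $B_1(0)$, such that $\xi\nabla\Phi$ is locally integrable. This includes all the cutoffs of \cite{NSV}. Given $y_1,\dots,y_J,\eta_1,\dots,\eta_J\in\R^3$, we set
\begin{equation}\label{eq:f}
f(y)=-\sum_k\eta_k\cdot\nabla\Phi(y_k-y),\qquad
f_\xi(y)=-\sum_k\eta_k\cdot(\xi\nabla\Phi)(y_k-y).
\end{equation}

\subsection{Construction.}

\begin{theorem}\label{thm:main}
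Let $s>1/2$ and $\Phi\in\mathcal C_s$, and let $U$ be a cloud containing $0$. Assume one of the following:
\begin{itemize}
\item[\bf a.1] $s>2$;
\item[\bf a.2] $\bar Q=0$;
\item[\bf a.3] all charges equal $1$, $\nabla\Phi$ is integrable on $B_1(0)$, and a neutralizing background is present;
\item[\bf b.] $1<s\le2$ and $\int_{U\setminus B_\delta(0)}\nabla|y|^{-s}\,dy=0$ for some ball $B_\delta(0)\subset U$;
\item[\bf c.] $s=1$ and $\int_U\nabla|y|^{-1}\,dy=0$.
\end{itemize}
Put $F_U^{(R)}(x)=F^{RU}(x)+\int_{RU}\nabla\Phi(x-y)\,dy$ in case {\bf a.3}, and $F_U^{(R)}=F^{RU}$ otherwise. Then, for every $x$, as $R\to\infty$,
\[
F_U^{(R)}(x)\longrightarrow F_U(x)=F_0(x)+M_U(x)
\]
in probability, and hence jointly in law at any finite set of points. Here $F_0$ is a translation invariant random force field which does not depend on $U$, and $M_U$ is deterministic. For every cutoff $\xi$,
\begin{equation}\label{eq:char}
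\E\,e^{i\sum_k\eta_k\cdot F_U(y_k)}
=\exp\Big(i\sum_k\eta_k\cdot M_U(y_k)+\sum_j\mu(Q_j)\int_{\R^3}\big(e^{iQ_jf}-1-iQ_jf_\xi\big)\,dy\Big),
\end{equation}
so that the right-hand side does not depend on $\xi$. Moreover:
\begin{itemize}
\item[(i)] In cases {\bf a.1-2-3} and {\bf b} we have $M_U=0$. Thus $F_U$ is translation invariant and independent of $U$.
\item[(ii)] In case {\bf b}, replace $RU$ by $RU-R^{s-1}e$ with $e\in\R^3$ small. Then the convergence and \eqref{eq:char} still hold, with a constant vector $M_U$. If $\bar Q\ne0$, there are arbitrarily small $e$ for which $M_U\ne0$.
\item[(iii)] In case {\bf c},
\begin{equation}\label{eq:Mc}
M_U(x)=A\bar Q\int_{\partial U}\frac{(x\cdot y)\,\n(y)}{|y|^3}\,dS(y).
\end{equation}
Unless $\bar Q=0$ (which is case {\bf a.2}), $F_U$ is not translation invariant and its law depends on $U$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:corr}
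This is \cite[Theorem 2.6]{NSV}, with convergence in probability added and with two necessary corrections.

First, \eqref{eq:Mc} is printed there with the opposite sign. For a ball centred at $0$, \eqref{eq:Mc} gives $\frac{4\pi}3A\bar Qx$. This points outwards for repulsive scatterers, as it must, and agrees with \cite[Proposition 5]{CPPR}.

Second, condition {\bf b} is written there with $\delta=1/2$, and the inclusion $B_{1/2}(0)\subset U$ is tacit. Without the inclusion the statement is false, as we show in Section \ref{sec:end}.
\end{remark}

\begin{remark}
In \cite[Definition 2.3]{NSV}, convergence in law at a point is phrased as convergence of the probabilities of all Borel sets. This is more than weak convergence, but it follows from Theorem \ref{thm:main}.

Indeed, we may assume $\overline{Q^2}>0$. Put $X=F^{B_\rho(x)}(x)$, and write $F_U^{(R)}(x)=X+Y_R$ and $F_U(x)=X+Y$. Then $Y_R\to Y$ in probability, and $X$ is independent of $(Y_R,Y)$ for large $R$. Given the charges and their distances from $x$, the terms of $X$ are independent and uniform on spheres centred at $0$. The sum of two nonzero such terms has a density, since it is isotropic and its squared length is uniform on an interval. The probability $\alpha_\rho$ of having fewer than two nonzero terms tends to $0$ as $\rho\to\infty$, because $\nabla\Phi\ne0$ outside a ball. The law of $X$ is thus $p(z)\,dz$ plus a measure of mass $\alpha_\rho$, for some $p\in L^1$. For every Borel set $Z$,
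\[
|\PP(X+Y_R\in Z)-\PP(X+Y\in Z)|\le\E\,\|p(\cdot-Y_R)-p(\cdot-Y)\|_{L^1}+\alpha_\rho .
\]
Let $R\to\infty$, using the continuity of translations in $L^1$, and then let $\rho\to\infty$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}.}

\subsubsection{Convergence.}

For a cloud $D$ and $x\in D$ let
\[
b^D(x)=\int_{\partial D}\Phi(x-y)\,\n(y)\,dS(y).
\]
If $D$ is a ball centred at $x$, then $b^D(x)=0$, because $\Phi$ is radial. The divergence theorem therefore gives
\begin{equation}\label{eq:flux}
-\int_{D\setminus B_\rho(x)}\nabla\Phi(x-y)\,dy=b^D(x)\qquad\text{whenever }\overline{B_\rho(x)}\subset D .
\end{equation}
Apply \eqref{eq:C2} to each component of the force of the scatterers in $D\setminus B_\rho(x)$. For $\rho\ge1$ we obtain
\begin{equation}\label{eq:key}
\E\,\big|F^D(x)-F^{B_\rho(x)}(x)-\bar Q\,b^D(x)\big|^2
=\overline{Q^2}\int_{D\setminus B_\rho(x)}|\nabla\Phi(x-y)|^2\,dy\le C\rho^{1-2s}.
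\end{equation}

First take for $D$ a larger ball centred at $x$. Since $s>1/2$, \eqref{eq:key} shows that $F^{B_\rho(x)}(x)$ is Cauchy in probability as $\rho\to\infty$. Call its limit $F_0(x)$. The joint law of $F^{B_\rho(y_k+a)}(y_k+a)$, $k\le J$, does not depend on $a$, so $F_0$ is translation invariant.

Next let $D=D_R$ be any clouds which exhaust $\R^3$, in the sense that each compact set lies in $D_R$ for all large $R$. We can let $\rho\to\infty$ with $R$ in \eqref{eq:key}, and we get
\begin{equation}\label{eq:conv}
F^{D_R}(x)-\bar Q\,b^{D_R}(x)\longrightarrow F_0(x)\qquad\text{in probability.}
\end{equation}

To identify the law of $F_0$, note that $\xi\nabla\Phi$ is odd. Hence \eqref{eq:flux} with $\rho=1$ gives, for large $R$,
\begin{equation}\label{eq:fluxxi}
-\int_{D_R}(\xi\nabla\Phi)(x-y)\,dy=b^{D_R}(x).
\end{equation}
By \eqref{eq:C1} and \eqref{eq:fluxxi},
\[
\E\,e^{i\sum_k\eta_k\cdot(F^{D_R}-\bar Qb^{D_R})(y_k)}
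=\exp\Big(\sum_j\mu(Q_j)\int_{D_R}\big(e^{iQ_jf}-1-iQ_jf_\xi\big)\,dy\Big).
\]
The integrand is locally integrable and $O(|y|^{-2s-2})$ at infinity, so it is integrable on $\R^3$. Letting $R\to\infty$ proves \eqref{eq:char} for $F_0$, with $M_U=0$. The formula for $F_0+M_U$ follows for any deterministic $M_U$.

\subsubsection{Dependence on the geometry.}

The function
\[
H(z)=\int_{\partial U}\frac{\n(y)}{|y-z|^s}\,dS(y)
\]
is smooth in $U$, and near the origin
\begin{equation}\label{eq:taylor}
H(z)=H(0)+Nz+O(|z|^2),\qquad Nz=s\int_{\partial U}\frac{(z\cdot y)\,\n(y)}{|y|^{s+2}}\,dS(y).
\end{equation}
Let $a=a(R)$ be such that $a/R$ converges to a point of $U$. Then the clouds $RU-a$ exhaust $\R^3$. Their boundaries have area $O(R^2)$ and lie at distance of order $R$ from $x$. By \eqref{eq:class} and a change of variables,
\[
b^{RU-a}(x)=AR^{2-s}H\Big(\frac{x+a}R\Big)+O(R^{2-r}).
\]
Since $r>2$, \eqref{eq:conv} becomes
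\begin{equation}\label{eq:master}
F^{RU-a}(x)=F_0(x)+A\bar Q\,R^{2-s}H\Big(\frac{x+a}R\Big)+o(1)\qquad\text{in probability.}
\end{equation}

\emph{Cases {\bf a.1-2-3}.} Take $a=0$. The middle term of \eqref{eq:master} tends to zero if $s>2$ or $\bar Q=0$. In case {\bf a.3}, \eqref{eq:fluxxi} with $\xi\equiv1$ shows that $F_U^{(R)}(x)$ is the left-hand side of \eqref{eq:conv}. So $M_U=0$ in all three cases.

\emph{Cases {\bf b} and {\bf c}.} By \eqref{eq:flux} for the potential $|y|^{-s}$, and because $\nabla|y|^{-s}$ is odd, the hypothesis on $U$ says exactly that $H(0)=0$. For $a=0$, \eqref{eq:taylor} gives
\[
R^{2-s}H(x/R)=R^{1-s}Nx+O(R^{-s}).
\]
Thus $M_U=0$ if $s>1$, and $M_U(x)=A\bar QNx$ if $s=1$, which is \eqref{eq:Mc}. For $a=R^{s-1}e$ with $e\in U$, the argument of $H$ is $x/R+R^{s-2}e$, and we find in the same way
\[
M_U=A\bar Q\,Ne\quad(1<s<2),\qquad\qquad M_U=A\bar Q\,H(e)\quad(s=2).
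\]

\emph{The drifts are nontrivial.} Let $\bar Q\ne0$ and $s\ge1$, and choose $\rho$ with $\overline U\subset B_\rho(0)$. Since $\operatorname{div}(y|y|^{-s-2})=(1-s)|y|^{-s-2}\le0$, the divergence theorem in $B_\rho(0)\setminus\overline U$ gives
\[
\operatorname{tr}N=s\int_{\partial U}\frac{y\cdot\n}{|y|^{s+2}}\,dS\ge4\pi s\rho^{1-s}>0 .
\]
So $Ne\ne0$ for some $e$. Both $N(te)$ and $H(te)=tNe+O(t^2)$ are nonzero for small $t>0$, which proves (ii).

In case {\bf c}, the law of $F_U(e)$ is that of $F_U(0)$ translated by $A\bar QNe\ne0$. No probability measure is invariant under a nonzero translation, so $F_U$ is not translation invariant.

For the same reason, clouds with different matrices $N$ give different laws. The unit ball has $N_{33}=4\pi/3$. Now take the set of points at distance less than $1$ from the segment joining $(0,0,-2)$ to $(0,0,2)$. Only its two caps contribute to $N_{33}$. They have total area $4\pi$ and lie in $\{|y|\ge2\}$, so $N_{33}\le\pi$. Both clouds satisfy {\bf c} by central symmetry. This proves (iii) and completes the proof. \qed

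\section{Kinetic time scales.}\label{sec:time}

\subsection{Definitions and statement.}

Let $\Psi\in\mathcal C_s$, with leading coefficient $A$, and consider the potentials $\Psi(x/\ep)$. Fix $M\ge1$, a unit vector $v$, and a smooth radial function $0\le\chi\le1$ equal to $1$ on $B_1(0)$ and to $0$ outside $B_2(0)$. Following \cite{NSV}, we put
\begin{gather*}
\Phi_L(x,\ep)=\Psi\Big(\frac x\ep\Big)\Big[1-\chi\Big(\frac x{M\ep}\Big)\Big],\\
\sigma(T;\ep)=\sup_{|\theta|=1}\int_{\R^3}\Big(\theta\cdot\int_0^T\nabla\Phi_L(vt-y,\ep)\,dt\Big)^2dy .
\end{gather*}
The Boltzmann--Grad time is $T_{BG}=\ep^{-2}$. A Landau time $T_L$ is a solution of $\sigma(T_L;\ep)=1$. The subscripts $\parallel$ and $\perp$ denote components along $v$ and orthogonal to $v$.

\begin{theorem}\label{thm:time}
If $s>1$, then $\sigma(T_{BG};\ep)\le CM^{2-2s}$, with $C$ independent of $\ep$ and $M$. If $1/2<s\le1$, then Landau times exist, and every choice of them satisfies, as $\ep\to0$,
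\[
T_L\sim\frac1{12\pi A^2\ep^2\log(1/\ep)}\quad(s=1),\qquad
T_L\sim\big(W_sA^2\ep^{2s}\big)^{-\frac1{3-2s}}\quad(s<1),
\]
where
\[
W_s=\sup_{|\theta|=1}\int_{\R^3}\Big[s^2(\theta_\perp\cdot y_\perp)^2\Big(\int_0^1\frac{dt}{|vt-y|^{s+2}}\Big)^2
+\theta_\parallel^2\Big(\frac1{|y|^s}-\frac1{|y-v|^s}\Big)^2\Big]dy\in(0,\infty).
\]
In particular $T_L\ll T_{BG}$ for $s\le1$.
\end{theorem}

\begin{remark}\label{rem:12}
For $s=1$, \cite[Theorem 4.1]{NSV} has $4\pi$ in place of $12\pi$. In Section 4.1.3 of that paper, a logarithmic integral over $[2M\ep/T,1]$ is recorded as $\log(1/\ep)$. At $T=T_L$ it is asymptotic to $3\log(1/\ep)$. The order of $T_L$ is not affected.
\end{remark}

\begin{remark}
The proof goes through the covariance of the force. For $s=1$, its $1/t$ decay and the resulting $t\log t$ growth of the variance are classical in stellar dynamics \cite{Ch44,Lee}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:time}.}

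\subsubsection{Reduction to a covariance.}

Let $g=\nabla[\Psi(1-\chi(\cdot/M))]$ and $g_s=\nabla|y|^{-s}$. By \eqref{eq:class},
\begin{equation}\label{eq:g}
|g(y)|\le C(M+|y|)^{-s-1},\qquad\lim_{\lambda\to\infty}\lambda^{s+1}g(\lambda y)=Ag_s(y)\quad(y\ne0),
\end{equation}
with $C$ independent of $M$. Since $g$ is odd and square integrable, the matrix function
\[
\Gamma(z)=\int_{\R^3}g(y)\otimes g(y+z)\,dy
\]
is even and bounded. We rescale $t$ and $y$ by $\ep$ and expand the square in $\sigma$. With $\|\cdot\|$ the operator norm, this gives
\begin{equation}\label{eq:V}
\begin{gathered}
\sigma(T;\ep)=\ep^3\|V(T/\ep)\|,\\
V(\tau)=\int_0^\tau\!\!\int_0^\tau\Gamma((t-t')v)\,dt\,dt'=2\int_0^\tau(\tau-t)\Gamma(tv)\,dt .
\end{gathered}
\end{equation}
For $1/2<s\le1$ and $z\ne0$ we have $\int|y|^{-s-1}|y+z|^{-s-1}dy=C|z|^{1-2s}<\infty$. In this range, \eqref{eq:g} and dominated convergence therefore yield
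\begin{equation}\label{eq:Gamma}
\|\Gamma(z)\|\le C|z|^{1-2s},\qquad
\lim_{\lambda\to\infty}\lambda^{2s-1}\Gamma(\lambda z)=A^2\Gamma_s(z),
\end{equation}
where $\Gamma_s(z)=\int g_s(y)\otimes g_s(y+z)\,dy$.

The function $\|V\|$ is continuous and vanishes at $0$. Whenever it is unbounded, Landau times exist, and $\tau_L=T_L/\ep$ tends to infinity because $\|V(\tau_L)\|=\ep^{-3}$.

\subsubsection{The case $s>1$.}

For $u\perp v$, \eqref{eq:g} gives $\int_\R|g(u+tv)|\,dt\le C(M+|u|)^{-s}$. Hence
\[
\frac{\|V(\tau)\|}{\tau}\le\int_\R\|\Gamma(tv)\|\,dt\le\int_{v^\perp}\Big(\int_\R|g(u+tv)|\,dt\Big)^2du\le CM^{2-2s}.
\]
For $\tau=\ep^{-3}$ the left-hand side is $\sigma(T_{BG};\ep)$.

\subsubsection{The case $s=1$.}

The entries of $\Gamma_1$ are the convolutions $-(\partial_j|\cdot|^{-1})*(\partial_k|\cdot|^{-1})$. Since $\Delta|z|^{-1}=-4\pi\delta_0$ and $\Delta|z|=2|z|^{-1}$, we have in the sense of distributions
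\[
\Delta\Gamma_1=4\pi\nabla^2|z|^{-1}=\Delta\big(2\pi\nabla^2|z|\big).
\]
The difference $\Gamma_1-2\pi\nabla^2|z|$ is thus harmonic in $\R^3$ and $O(1/|z|)$, so it vanishes. In particular $\Gamma_1(v)=2\pi P$, where $P=I-v\otimes v$.

By \eqref{eq:Gamma}, $t\Gamma(tv)$ is bounded and tends to $2\pi A^2P$ as $t\to\infty$. As $\Gamma$ is bounded, \eqref{eq:V} gives
\[
V(\tau)=2\tau\int_0^\tau\Gamma(tv)\,dt+O(\tau)=\big(4\pi A^2P+o(1)\big)\,\tau\log\tau .
\]
Hence $4\pi A^2\tau_L\log\tau_L\sim\ep^{-3}$. Taking logarithms gives $\log\tau_L\sim3\log(1/\ep)$, and the formula for $T_L=\ep\tau_L$ follows.

\subsubsection{The case $1/2<s<1$.}

Now $|t-t'|^{1-2s}$ is integrable on $[0,1]^2$. By \eqref{eq:V}, \eqref{eq:Gamma}, dominated convergence and Fubini's theorem,
\[
\tau^{2s-3}V(\tau)\longrightarrow A^2\int_0^1\!\!\int_0^1\Gamma_s((t-t')v)\,dt\,dt'=A^2\int_{\R^3}w\otimes w\,dy,
\]
where $w(y)=\int_0^1g_s(vt-y)\,dt$ is square integrable. Its components are
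\[
w_\parallel=|y-v|^{-s}-|y|^{-s},\qquad w_\perp=s\,y_\perp\int_0^1|vt-y|^{-s-2}\,dt .
\]
The product $w_\parallel w_\perp$ is odd in $y_\perp$, so $\|\int w\otimes w\,dy\|=W_s\in(0,\infty)$. Hence $A^2W_s\tau_L^{3-2s}\sim\ep^{-3}$, which is the stated formula. Finally $T_L\ll T_{BG}$, since $2s/(3-2s)<2$. \qed

\section{Concluding remarks.}\label{sec:end}

Formula \eqref{eq:master} was proved without any symmetry assumption on $U$, so it also shows how sharp the hypotheses are. Let $\bar Q\ne0$, with no background. For $s=2$ the limit exists for every cloud containing $0$, with $M_U=A\bar QH(0)$. For $1\le s<2$ the condition $H(0)=0$ is necessary as well as sufficient, since otherwise the force grows like $R^{2-s}$.

This gives the example announced in Remark \ref{rem:corr}. Let $1<s<2$. For the ball $B_{1/4}(0)$ we have $H(0)=0$, and $N$ is a positive multiple of the identity. By \eqref{eq:taylor}, the shifted ball $U=B_{1/4}(0)-z$ then has $H(0)\ne0$ for small $z\ne0$, so its force diverges. Yet $U\setminus B_{1/2}(0)$ is empty, and the integral over it vanishes.

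Our results concern the random field and the variance of the impulse along straight lines. The derivation of the Boltzmann and Landau equations in \cite[Section 3]{NSV} is formal, and we make no claim about it.

\end{document}
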